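\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\D}{\Delta}
\newcommand{\Sc}{\mathscr{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Planarity of dyadic slit carpets]{An Elementary Proof of the Planarity Criterion for Dyadic Slit Carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hakobyan and Li proved that a dyadic slit carpet embeds quasisymmetrically in the plane exactly when the relative lengths of its slits are square summable. We give a short proof which uses neither the modulus of curve families nor a uniformization theorem. Necessity follows from the Cauchy--Schwarz inequality, applied to a suitable tiling by dyadic squares. For sufficiency we write the embedding down: it is an infinite composition of truncated inverse Joukowski maps.
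\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quasisymmetric planarity of slit carpets}
A metric space is \emph{quasisymmetrically (QS) planar} if it has a quasisymmetric embedding into $\C$. For spaces homeomorphic to the Sierpi\'nski carpet, planarity is the hypothesis that separates Bonk's uniformization theorem \cite{Bonk} from the Kapovich--Kleiner conjecture. Slit carpets form a family in which this property can be decided exactly.

Let $\mathbf r=\{r_n\}_{n=0}^\infty$ be a sequence in $(0,1)$. In every dyadic subsquare of $[0,1]^2$ of side $2^{-n}$, cut a centered vertical slit of length $r_n2^{-n}$, and measure distances along paths that do not cross the cuts. The resulting space is the \emph{dyadic slit carpet} $\Sc_{\mathbf r}$; see Section~\ref{sec:carpets} for the precise definition. Our purpose is to give a simple proof of the main result of Hakobyan and Li \cite[Theorem 1.6]{HL}.

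\begin{theorem}[Hakobyan--Li]\label{thm:main}
The carpet $\Sc_{\mathbf r}$ is QS planar if and only if $\sum_n r_n^2<\infty$.
\end{theorem}

\subsection{Earlier work}
The carpet with $r_n\equiv1/2$ is due to Merenkov \cite{Merenkov}. Merenkov and Wildrick \cite{MW} showed that it is not QS planar, because a planar image would be porous and so would have too small a dimension. Hakobyan \cite[Section 12]{Hakobyan} noted that this argument does not reach non-porous slit carpets, and asked for a criterion.

The proof of necessity in \cite{HL} first replaces an embedding of the carpet by quasiconformal maps of finitely connected slit domains, using an extension theorem from \cite{Bonk}. It then compares a lower and an upper bound for Schramm's transboundary modulus \cite{Schramm}. For sufficiency, a ``pillowcase'' is attached to every slit by Ha\"issinsky's gluing theorem \cite{Haissinsky}. The resulting sphere is shown to be Ahlfors regular and linearly locally connected, and the embedding comes from the Bonk--Kleiner theorem \cite{BK}. General uniformization criteria for multiply connected surfaces are given in \cite{MW,RR,HR}, but we know of no other proof of Theorem~\ref{thm:main}.

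None of these tools is used below. Besides classical plane topology and the basic properties of quasiconformal maps, we quote only two textbook facts, Theorems~\ref{thm:weak} and~\ref{thm:local}. We do not revisit the further characterizations of planarity that \cite{HL} derives from Theorem~\ref{thm:main}.

\subsection{Holes and vertical segments}
An embedding $f$ opens every slit into a hole, and the holes have finite total area. If $\sum r_n^2=\infty$, then almost all of $[0,1]^2$ can be tiled by squares, each adjacent to a slit of comparable size and of late generation. The images of these squares are controlled by holes of small total area. They are then too small to carry the images of the vertical segments.

This is the porosity idea of \cite{MW}, with porosity required only almost everywhere. We combine it with the length--area argument familiar from lower bounds for conformal dimension, cf.\ \cite[Chapter 15]{Heinonen}. The area count in Lemma~\ref{lem:exhaust} is a version for squares of the collar estimates in \cite{Hakobyan} and \cite[Section 7]{HL}.

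\subsection{Opening the slits}
The inverse of the classical Joukowski map opens a slit conformally into a round hole. For a slit of relative length $r$, it can be cut off to the identity inside the surrounding square with dilatation $1+O(r^2)$. We compose these maps over all generations, with the smallest slits opened first. The total dilatation is then at most $\prod(1+Cr_n^2)$, which explains the exponent $2$.

Composing maps with a convergent product of dilatations is a standard device. The point here is that, in this order, the finer maps do nothing near the coarser slits, and this makes quasisymmetry easy to check. In general the embedding cannot be bi-Lipschitz, by a theorem of Eriksson-Bique and Joutsenlahti \cite{EJ}.

\subsection{Outline of the paper}
Section~\ref{sec:background} states the results we quote, and Section~\ref{sec:carpets} defines the carpets. The two directions of Theorem~\ref{thm:main} are Theorem~\ref{thm:necessity} in Section~\ref{sec:necessity} and Theorem~\ref{thm:embedding} in Section~\ref{sec:embedding}. These two sections are independent of each other.

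\section{Background}\label{sec:background}

\subsection{Notation and definitions}
We write $B(x,\rho)$ for an open ball and $|E|$ for the area of $E\subset\C$. The \emph{path metric} of a domain is the infimum of the lengths of paths in the domain joining two given points. A metric space is \emph{doubling} if every ball can be covered by a bounded number of balls of half the radius.

From plane topology we use the Jordan--Schoenflies theorem and the Poincar\'e--Miranda theorem. The latter says that two continuous real functions on a closed square have a common zero if the first has opposite signs on the two vertical sides and the second has opposite signs on the two horizontal sides.

\subsection{Quasiconformal and quasisymmetric mappings}
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f$ of a metric space $(Y,d)$ into $\C$ is \emph{$\eta$-quasisymmetric} if
\begin{equation}\label{eq:qs}
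|f(p)-f(q)|\le\eta\left(\frac{d(p,q)}{d(p,q')}\right)|f(p)-f(q')|\qquad\text{whenever }q'\ne p.
\end{equation}
By the triangle inequality, for $p\neq q$ and $A\subset Y$,
\begin{equation}\label{eq:diam}
\sup_{z\in A}d(p,z)\le t\,d(p,q)\quad\Longrightarrow\quad\diam f(A)\le2\eta(t)\,|f(p)-f(q)|.
\end{equation}

An orientation preserving embedding $G$ of an open subset of $\C$ into $\C$ is \emph{$K$-quasiconformal} if $G\in W^{1,2}_{\rm loc}$ and $\|DG\|^2\le K\det DG$ almost everywhere. For embeddings this is a local condition. The constant $K$ is unchanged by taking inverses, and the constants multiply under composition.

\begin{theorem}[{\cite[Theorem 10.19]{Heinonen}}]\label{thm:weak}
Let $Y$ be path connected and doubling. Let $f:Y\to\C$ be an embedding such that $|f(p)-f(q)|\le H|f(p)-f(q')|$ whenever $d(p,q)\le d(p,q')$. Then $f$ is $\eta$-quasisymmetric, where $\eta$ depends only on $H$ and the doubling constant.
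\end{theorem}

\begin{theorem}[{\cite[Theorem 11.14]{Heinonen}}]\label{thm:local}
A $K$-quasiconformal embedding of a disk $B(x,2\rho)$ is $\eta_K$-quasisymmetric on $B(x,\rho)$, where $\eta_K$ depends only on $K$.
\end{theorem}

We will apply Theorem~\ref{thm:local} in the following form.

\begin{corollary}\label{cor:local}
Let $G$ be a $K$-quasiconformal embedding of an open set $W$. Suppose that $x\neq y$, $B(x,3|x-y|)\subset W$, $y'\in W$, and $|x-y|\le A|x-y'|$ with $A\ge1$. Then $|G(x)-G(y)|\le\eta_K(A)|G(x)-G(y')|$.
\end{corollary}

\begin{proof}
The map $G$ is $\eta_K$-quasisymmetric on the closed disk $B$ with center $x$ and radius $|x-y|$. This settles the case $y'\in B$. Otherwise the segment from $G(x)$ to $G(y')$ contains a point $G(y'')$ with $y''\in\partial B$, and we apply the first case to $y''$.
\end{proof}

\section{Dyadic Slit Carpets}\label{sec:carpets}

\subsection{Slit domains and their path metrics}
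Let $\calD_n$ be the family of closed dyadic squares $\D\subset[0,1]^2$ of side $l(\D)=2^{-n}$, and let $\calD=\bigcup_{n\ge0}\calD_n$. The \emph{grid} $\Pi_n$ is the union of the boundaries of the squares in $\calD_n$. For $\D\in\calD_n$, the \emph{slit} $s(\D)$ is the closed vertical segment of length $r_nl(\D)$ with the same center as $\D$. We say that it has \emph{generation} $n$. Slits of generation less than $n$ lie on the vertical lines of $\Pi_n$, and all other slits miss $\Pi_n$.

Let $\Omega_n$ be the plane with the slits of generation less than $n$ removed, and let $d_n$ be its path metric. Put $S_n=\Omega_n\cap[0,1]^2$. For $m\le n$ and $p,q\in S_n$ we have $|p-q|\le d_m(p,q)\le d_n(p,q)$. The distance between points of $S_n$ can be computed using paths in $S_n$. Indeed, the nearest point projection onto $[0,1]^2$ does not increase length and maps $\Omega_n$ into $S_n$.

Estimates like the following also appear in \cite{Merenkov,HL,EJ}.

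\begin{lemma}\label{lem:metric}
\begin{enumerate}
\item[(a)] For all $\D\in\calD$ and $n\ge0$, the set $\D\cap S_n$ has $d_n$-diameter at most $3l(\D)$.
\item[(b)] The spaces $(S_n,d_n)$ are path connected and doubling, with an absolute doubling constant.
\item[(c)] Let $m\le n$ and $p,q\in S_n$. Suppose that a path in $S_m$ of length less than $2^{-m}$ meets a square of $\calD_m$ containing $p$ and a square of $\calD_m$ containing $q$. Then $d_n(p,q)\le12\cdot2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Omega_n$ is open, it is enough to join two points of $\D$ whose abscissas are not dyadic rationals. Go down to the bottom side of $\D$, along that side, and up again. This path meets no slit.

(b) Path connectedness is clear. For doubling we may assume that the radius is $\rho\le6$, and we choose $m$ with $\rho/12\le2^{-m}<\rho/6$. A ball of radius $\rho$ meets a bounded number of squares of $\calD_m$. By (a), the part of $S_n$ in each of them has diameter less than $\rho/2$.

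(c) The path meets at most four squares of $\calD_m$. As the path is connected, these squares are linked to one another through points of the path on $\Pi_m$. Such points belong to $S_n$, because $\Pi_m\cap S_m\subset S_n$. Now apply (a) at most four times.
\end{proof}

\subsection{The carpet}
Let $\Sc_n$ be the completion of $(S_n,d_n)$. (Starting from the open unit square, as in \cite{HL}, gives the same completion.) The inclusions $S_{n+1}\subset S_n$ extend to $1$-Lipschitz maps $\Sc_{n+1}\to\Sc_n$. The carpet $\Sc=\Sc_{\mathbf r}$ is the inverse limit of this system, with the metric
\[
d\big((p_n),(q_n)\big)=\lim_{n\to\infty}d_n(p_n,q_n).
\]
It is compact and has diameter at most $3$.

In $\Sc$, a slit $s(\D)$ becomes a Jordan curve $\hat s(\D)$, made of a left and a right copy of $s(\D)$ joined at the tips. On this curve $d$ is the arclength distance, since a path from one side to the other must pass above or below the slit.

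Let $X\subset[0,1]^2$ be the union of the bottom side and all segments $\{x\}\times[0,1]$ with $x$ not a dyadic rational. This set misses every slit, so we may regard it as a subset of $\Sc$, disjoint from all the curves $\hat s(\D)$. The metric $d$ is Euclidean on each of these segments and on the bottom side, so $X$ is \emph{connected}.

The set $X$ is also \emph{dense}. To see this, fix $p=(p_n)\in\Sc$ and $m\ge0$. There is $\D\in\calD_m$ such that $p_n$ lies in the closure of $\D\cap S_n$ for infinitely many $n$. By Lemma~\ref{lem:metric}(a), every point of $X\cap\D$ is then within $3\cdot2^{-m}$ of $p$.

\section{QS Planarity Implies Square Summability}\label{sec:necessity}

\begin{theorem}\label{thm:necessity}
If $\Sc_{\mathbf r}$ is QS planar, then $\sum r_n^2<\infty$.
\end{theorem}

Throughout this section $f:\Sc\to\C$ is an $\eta$-quasisymmetric embedding, scaled so that $\diam f(\Sc)=1$. For $\D\in\calD$ we put
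\[
\lambda(\D)=\diam f(X\cap\D),\qquad\sigma(\D)=\diam f(\hat s(\D)).
\]
The proof of Theorem~\ref{thm:necessity} rests on three lemmas.

\subsection{Holes and tilings}

\begin{lemma}\label{lem:holes}
$\sum_{\D\in\calD}\sigma(\D)^2<\infty$.
\end{lemma}

\begin{proof}
The connected set $f(X)$ misses the Jordan curve $f(\hat s(\D))$. Hence one complementary region $U_\D$ of this curve is disjoint from $f(X)$, and therefore from its closure $f(\Sc)$. So $U_\D$ is a component of $\C\setminus f(\Sc)$ with boundary $f(\hat s(\D))$. These components are distinct, at most one of them is unbounded, and the bounded ones have finite total area. It remains to find, in each bounded $U_\D$, a disk of radius $\epsilon=\sigma(\D)/(4\eta(2))$. This is a standard property of quasidisks, and we include the argument.

Cut $\hat s(\D)$ into four consecutive arcs of equal length, with images $A_1,\dots,A_4$. Opposite arcs are at distance $\frac12\diam\hat s(\D)$. Thus \eqref{eq:diam} gives $\dist(A_j,A_{j+2})\ge2\epsilon$ for $j=1,2$. The function $\dist(\cdot,A_j)-\epsilon$ is therefore negative on $A_j$ and positive on $A_{j+2}$. Since $\overline{U_\D}$ is a topological square with sides $A_1,\dots,A_4$, these two functions have a common zero $z\in\overline{U_\D}$. The point $z$ is at distance at least $\epsilon$ from all four sides, so $B(z,\epsilon)\subset U_\D$.
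\end{proof}

A \emph{tiling} is a finite family of dyadic squares with disjoint interiors and with union $[0,1]^2$.

\begin{lemma}\label{lem:tiling}
Every tiling $\calT$ satisfies
\[
\sum_{\D\in\calT}l(\D)\lambda(\D)\ge\frac1{2\eta(3)}\qquad\text{and}\qquad\sum_{\D\in\calT}\lambda(\D)^2\le64\,\eta(9)^2.
\]
\end{lemma}

\begin{proof}
Let $x\in[0,1]$ be non-dyadic. By \eqref{eq:diam} with $A=\Sc$, the endpoints of the segment $\{x\}\times[0,1]\subset X$ have images at distance at least $1/(2\eta(3))$. So the sum of $\lambda(\D)$ over the tiles meeting this segment is at least $1/(2\eta(3))$. Integrating in $x$ gives the first inequality.

In each tile choose a point $p_\D\in X$ at Euclidean distance at least $l(\D)/3$ from $\partial\D$. For distinct tiles, Lemma~\ref{lem:metric}(a) and \eqref{eq:diam} give $\lambda(\D)\le2\eta(9)|f(p_\D)-f(p_{\D'})|$. Hence the disks with centers $f(p_\D)$ and radii $\lambda(\D)/(4\eta(9))$ are pairwise disjoint. They all lie in one disk of radius $2$, and comparing areas gives the second inequality.
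\end{proof}

\subsection{Squares adjacent to slits}
For $\D\in\calD_n$, let $\D^*$ be the largest dyadic square whose lower left corner is the center of $\D$ and whose side is at most $r_nl(\D)/2$. Then $\D^*$ lies in the upper right quarter of $\D$, and $|\D^*|\ge r_n^2|\D|/16$.

Let $p$ be the midpoint of the right half of $\hat s(\D)$, and let $q$ be a tip. Then $d(p,q)\ge l(\D^*)$. By Lemma~\ref{lem:metric}(a), all of $X\cap\D^*$ lies within $3l(\D^*)$ of $p$. So \eqref{eq:diam} yields
\begin{equation}\label{eq:star}
\lambda(\D^*)\le2\eta(3)\,\sigma(\D).
\end{equation}

\begin{lemma}\label{lem:exhaust}
Fix $N\geq 0$. For $M\ge N$, let $E_M$ be the set of points of $[0,1]^2$ that lie in no square $\D^*$ with $\D\in\calD_n$ and $N\le n<M$. Then
\[
|E_M|\le\prod_{N\le n<M}\left(1-\frac{r_n^2}{16}\right).
\]
\end{lemma}

\begin{proof}
It is enough to show that $|E_{n+1}\cap\D|\le(1-r_n^2/16)|E_n\cap\D|$ for $n\ge N$ and $\D\in\calD_n$. This is trivial if $\D$ is contained in one of the squares removed to form $E_n$.

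Otherwise, any such square that meets the interior of $\D$ is a proper dyadic subsquare of $\D$. Its lower left corner is a vertex of the grid $\Pi_n$, so it is the lower left corner of $\D$. The square thus lies in the lower left quarter of $\D$. It follows that $\D^*\subset E_n$ up to a null set, and
\[
|E_{n+1}\cap\D|=|E_n\cap\D|-|\D^*|\le(1-r_n^2/16)\,|E_n\cap\D|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Let $N<M$. Take the maximal squares among the $\D^*$ with $\D\in\calD_n$ and $N\le n<M$. Complete them to a tiling by adding small dyadic squares, whose total area is then $|E_M|$. Apply the Cauchy--Schwarz inequality separately to the two kinds of tiles. By Lemma~\ref{lem:tiling} and \eqref{eq:star},
\[
\frac1{2\eta(3)}\le2\eta(3)\Bigg(\sum_{n\ge N}\sum_{\D\in\calD_n}\sigma(\D)^2\Bigg)^{1/2}+8\eta(9)\,|E_M|^{1/2}.
\]
If $\sum r_n^2=\infty$, then the last term tends to $0$ as $M\to\infty$, by Lemma~\ref{lem:exhaust}. The remaining term on the right tends to $0$ as $N\to\infty$, by Lemma~\ref{lem:holes}. This is a contradiction.
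\end{proof}

\section{Explicit Embeddings of Slit Carpets}\label{sec:embedding}

\begin{theorem}\label{thm:embedding}
If $\sum r_n^2<\infty$, then $\Sc_{\mathbf r}$ is QS planar.
\end{theorem}

Since $r_n\to0$, we can fix $R$ with $\sup_nr_n<R<1$. Put
\[
K_n=\frac{R^2+r_n^2}{R^2-r_n^2},\qquad K=\prod_{n=0}^\infty K_n<\infty.
\]
Square summability is used only here. All constants below, including those implicit in the symbol $\asymp$, depend only on $K$, $R$ and $\sup_n r_n$.

\subsection{Opening one slit}

\begin{lemma}\label{lem:open}
For every $\D\in\calD_n$ there are a closed disk $D(\D)$ in the interior of $\D$ and a homeomorphism $g_\D:\C\setminus s(\D)\to\C\setminus D(\D)$ with the following properties.
\begin{enumerate}
\item[(a)] $g_\D$ is the identity outside a compact subset of the interior of $\D$, and $g_\D^{-1}(w)$ approaches $s(\D)$ as $w$ approaches $D(\D)$.
\item[(b)] $g_\D$ is $K_n$-quasiconformal.
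\item[(c)] $g_\D$ is $\eta_0$-quasisymmetric from the path metric $\delta$ of $\C\setminus s(\D)$ to the Euclidean metric, where $\eta_0$ does not depend on $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate and rescale so that $\D$ has center $0$ and side $2/R$. The closed unit disk then lies in the interior of $\D$, and the slit is $[-it,it]$ with $t=r_n/R$. Let $a=t/2$ and $D(\D)=\{|w|\le a\}$. For $\rho>a$ define
\[
\phi(\rho e^{i\theta})=\rho e^{i\theta}-u(\rho)e^{-i\theta},\qquad
u(\rho)=\begin{cases}t^2/(4\rho),&a<\rho\le1/2,\\ t^2(1-\rho),&1/2\le\rho\le1,\\0,&\rho\ge1.\end{cases}
\]
The circle of radius $\rho$ goes to the ellipse with horizontal semiaxis $\rho-u(\rho)$ and vertical semiaxis $\rho+u(\rho)$. Since $|u'|<1$, these increase strictly to infinity, starting from $0$ and $t$. So $\phi$ is a homeomorphism of $\{|w|>a\}$ onto $\C\setminus[-it,it]$, and $g_\D=\phi^{-1}$ satisfies (a).

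For $|w|<1/2$ we have $\phi(w)=w-a^2/w$, which is conformal. For $1/2<|w|<1$, the derivatives of $u(\rho)e^{-i\theta}$ in the unit radial and tangential directions are orthogonal. Their lengths are $t^2$ and $t^2(1-\rho)/\rho\le t^2$. Hence the singular values of $D\phi$ lie in $[1-t^2,1+t^2]$ there. This proves (b).

For (c), let $\omega(w)=\min\{a,|w-ia|,|w+ia|\}$, a $1$-Lipschitz function. Both singular values of $D\phi(w)$ are comparable to $\omega(w)/a$. For $|w|<1/2$ this follows from $|\phi'(w)|=|w-ia||w+ia|/|w|^2$. For $|w|>1/2$ it follows from $(1-t)a\le\omega(w)\le a$. Therefore $a\,\delta(\phi(w),\phi(w'))$ is comparable to the infimum of $\int_\gamma\omega\,ds$ over paths $\gamma$ from $w$ to $w'$ outside $D(\D)$. We claim that
\begin{equation}\label{eq:theta}
a\,\delta(\phi(w),\phi(w'))\asymp\Theta_w(|w-w'|),\qquad\text{where }\ \Theta_w(x)=x\min\{a,\omega(w)+x\}.
\end{equation}

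Put $x=|w-w'|$. The upper bound holds because there is such a path of length at most $2x$. For the lower bound, note that $\gamma$ crosses each circle $C_y$ with center $w$ and radius $y\in(0,x)$. If $\omega(w)\ge x$, then $\omega\ge\omega(w)/2$ on $C_y$ for all $y\le x/2$. If $\omega(w)<x$, then $\omega\ge\min\{a,x/8\}$ on $C_y$ unless $y$ is within $x/8$ of one of the two numbers $|w\pm ia|$. In both cases $\omega\ge\frac1{16}\min\{a,\omega(w)+x\}$ on $C_y$ for a set of radii of measure at least $x/2$. This proves \eqref{eq:theta}.

Finally, $\Theta_w(\kappa x)\ge\min\{\kappa,\kappa^2\}\,\Theta_w(x)$ for all $\kappa>0$. Together with \eqref{eq:theta}, this gives (c) with $\eta_0(\tau)=C\max\{\tau,\sqrt\tau\}$.
\end{proof}

\subsection{Opening all the slits}
Let $g_n$ be equal to $g_\D$ on $\D\setminus s(\D)$ for each $\D\in\calD_n$, and to the identity outside $[0,1]^2$. It is the identity near $\Pi_n$, and $\Pi_n$ contains all the earlier slits. So $g_n$ restricts to a $K_n$-quasiconformal homeomorphism
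\[
g_n:\Omega_{n+1}\to\Omega_n\setminus\bigcup_{\D\in\calD_n}D(\D).
\]
For $m\le n$ we may therefore define
\[
g_{m,n}=g_m\circ\cdots\circ g_{n-1}:\Omega_n\to\Omega_m,\qquad f_n=g_{0,n}:\Omega_n\to\C,
\]
where $g_{n,n}$ is the identity. Each $f_n$ is a $K$-quasiconformal embedding, and $f_n=f_m\circ g_{m,n}$. The map $g_{m,n}$ is the identity near $\Pi_m$, and it sends $\D\cap\Omega_n$ into $\D$ for every $\D\in\calD_m$. In particular, by Lemma~\ref{lem:metric}(a),
\begin{equation}\label{eq:move}
d_m(p,g_{m,n}(p))\le3\cdot2^{-m}\qquad\text{for }p\in S_n.
\end{equation}

\begin{proposition}\label{prop:uniform}
The maps $f_n:(S_n,d_n)\to\C$, $n\geq1$, are $\eta$-quasisymmetric for a single function $\eta$.
\end{proposition}

We first control $f_m$ at scales below $2^{-m}$, where only one slit is visible.

\begin{lemma}\label{lem:small}
There are $c\in(0,1)$ and $H_0\ge1$ such that, for $m\ge1$ and $p,q,q'\in S_m$,
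\[
d_m(p,q)\le\min\{d_m(p,q'),c2^{-m}\}\quad\Longrightarrow\quad|f_m(p)-f_m(q)|\le H_0|f_m(p)-f_m(q')|.
\]
\end{lemma}

\begin{proof}
Assume $q\neq p$. Among the slits of generation less than $m$, let $s=s(\D)$ be one nearest to $p$ in the Euclidean metric, and let $k$ be its generation. Let $E$ be the union of the others. Any two of these slits are at least $(1-R)2^{-m}$ apart, so
\[
\dist(p,E)\ge\rho:=(1-R)2^{-m-1}.
\]

Write $g=g_\D$ and $D=D(\D)$. On the open set $W=g(\Omega_m)\cup D=\C\setminus g(E)$ define
\[
G=f_m\circ g^{-1}\ \text{ on }g(\Omega_m),\qquad G=f_k\ \text{ on }D.
\]
Since $s\subset\Pi_{k+1}$, the map $g_{k+1,m}$ is the identity near $s$. Thus $f_m=f_k\circ g$ near $s$, and so $G=f_k$ on a whole neighborhood of $D$. Also, $G$ is injective, because $f_m(\Omega_m)\subset f_k(\Omega_k\setminus D)$. Hence $G$ is a $K^2$-quasiconformal embedding of $W$.

Choose $c\le(1-R)/2$ with $\eta_0(2c/(1-R))\le1/3$. Let $\delta$ be the path metric of $\C\setminus s$. For $z\in E$ we have $\delta(p,z)\ge\rho$, while $\delta(p,q)\le d_m(p,q)\le c2^{-m}$. By Lemma~\ref{lem:open}(c), $|g(p)-g(z)|\ge3|g(p)-g(q)|$. In other words,
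\[
B\big(g(p),3|g(p)-g(q)|\big)\subset W.
\]
A path of length less than $\rho$ starting at $p$ cannot meet $E$, so
\[
\delta(p,q')\ge\min\{d_m(p,q'),\rho\}\ge d_m(p,q)\ge\delta(p,q).
\]
Hence $|g(p)-g(q)|\le\eta_0(1)|g(p)-g(q')|$. The lemma follows by applying Corollary~\ref{cor:local} to $G$ and the points $g(p),g(q),g(q')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We first show that there is $H$ such that, for $m\ge1$ and $p,q,q'\in S_m$,
\begin{equation}\label{eq:thirty}
d_m(p,q)\le30\min\{d_m(p,q'),2^{-m}\}\quad\Longrightarrow\quad|f_m(p)-f_m(q)|\le H|f_m(p)-f_m(q')|.
\end{equation}
Let $\mu$ denote the minimum, which we may assume to be positive. Join $p$ to $q$ by a path in $S_m$ of length less than $31\mu$. Along it choose points $p=p_0,p_1,\dots,p_N=q$ so that consecutive points are at distance exactly $c\mu$, except that the last step may be shorter. Then $N\le1+31/c$. Apply Lemma~\ref{lem:small} to the triple $(p_0,p_1,q')$, and then to each triple $(p_i,p_{i+1},p_{i-1})$. We obtain
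\[
|f_m(p_i)-f_m(p_{i+1})|\le H_0^{i+1}|f_m(p)-f_m(q')|,
\]
and summing over $i$ gives \eqref{eq:thirty}.

Now let $p,q,q'\in S_n$ with $0<d_n(p,q)\le d_n(p,q')$. By Theorem~\ref{thm:weak} and Lemma~\ref{lem:metric}(b), it suffices to prove that
\begin{equation}\label{eq:weak}
|f_n(p)-f_n(q)|\le H|f_n(p)-f_n(q')|.
\end{equation}
Since $d_n(p,q')\le3$, there is $m\ge1$ with $12\cdot2^{-m}<d_n(p,q')\le24\cdot2^{-m}$. If $m\ge n$, then \eqref{eq:thirty} applies directly to $f_n$ and gives \eqref{eq:weak}. If $m<n$, put $h=g_{m,n}$. By \eqref{eq:move} and Lemma~\ref{lem:metric}(c), respectively,
\[
d_m(h(p),h(q))\le30\cdot2^{-m}\qquad\text{and}\qquad d_m(h(p),h(q'))\ge2^{-m}.
\]
So \eqref{eq:thirty} applies to $f_m$ at the points $h(p),h(q),h(q')$. Since $f_n=f_m\circ h$, this is \eqref{eq:weak}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
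We have $f_m(S_m)\subset[0,1]^2$, and every point of $S_m$ is at distance at least $1/2$ from one of the corners $0,1$. Proposition~\ref{prop:uniform} therefore gives
\begin{equation}\label{eq:equi}
|f_m(p)-f_m(q)|\le2\eta\big(2d_m(p,q)\big)\qquad\text{for }p,q\in S_m.
\end{equation}
Together with \eqref{eq:move}, this shows that $|f_n(p)-f_m(p)|\le2\eta(6\cdot2^{-m})$ for $p\in X$ and $n\ge m$. So $f_n$ converges on $X$ to a map $f$.

Since $d_n\to d$ on $X$, the map $f$ satisfies \eqref{eq:qs} on $X$, and it is uniformly continuous by \eqref{eq:equi}. As $X$ is dense, $f$ extends continuously to $\Sc$, and \eqref{eq:qs} persists. If $f(p)=f(q')$ for some $p\ne q'$, then \eqref{eq:qs} would force $f$ to be constant. But $f$ fixes the corners $0$ and $1$. Thus $f$ is injective on the compact space $\Sc$, and it is an $\eta$-quasisymmetric embedding.
\end{proof}

Theorems~\ref{thm:necessity} and~\ref{thm:embedding} together prove Theorem~\ref{thm:main}.

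\end{document}
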